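\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rz}{\mathcal{R}_0}
\newcommand{\ep}{\varepsilon}
\newcommand{\rd}{{\rm d}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\Tm}{T_{\rm max}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cI}{\mathcal{I}}
\allowdisplaybreaks

\title{Spontaneous finite time blow-up of small infections\\ in a fully parabolic chemotaxis-May-Nowak model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
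We study the fully parabolic chemotaxis-May-Nowak model in a two- or three-dimensional ball, with basic reproduction number $\Rz>1$, chemotactic sensitivity $\chi$ and diffusivity $d$ of the healthy cells. We show that $\chi_*=\Rz/(\Rz-1)$ is the exact threshold above which arbitrarily small infections can blow up. If $\chi>\chi_*$ and $d$ is small, the Turing instability does not saturate in the radial class. For constant cell supply, small perturbations of any homogeneous infected state in a generic direction blow up in finite time. For a supply with a generic, arbitrarily weak heterogeneity, every sufficiently small infection of the healthy state blows up in finite time. If $\chi\le\chi_*$, then for every $d>0$ all small infections exist globally, remain bounded and converge to the endemic state.
\end{abstract}

\section{Introduction}

A basic question about the in-host dynamics of a virus is whether the infection settles at a uniform level or gathers into foci. Let $u$, $v$ and $w$ be the densities of healthy cells, infected cells and free virus. With the rate constants normalized, the May-Nowak model \cite{NM} for a well-mixed tissue reads
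\[
u_t=\Rz-u-uw,\qquad v_t=uw-v,\qquad w_t=v-w .
\]
The supply rate $\Rz$ is then also the basic reproduction number. We always assume $\Rz>1$. In this case every nonnegative solution with $v+w>0$ converges to the endemic state \cite{Ko}
\[
E_*=(1,b,b),\qquad b:=\Rz-1 .
\]

To explain the hot spots seen in early HIV infection, Stancevic et al.\ \cite{St} added diffusion and an attraction of healthy cells to infected ones. In the quasilinear form of Wang and Wang \cite{WW}, their model is
\begin{equation}\label{1.1}
\begin{cases}
u_t=\nabla\cdot(D(u)\nabla u)-\chi\nabla\cdot(u\nabla v)-u-uw+\varphi,\\
\kappa v_t=\Delta v-v+uw,\\
w_t=\Delta w-w+v.
\end{cases}
\end{equation}
The original model has $\kappa=1$ and constant $D$. For it, a Turing instability of $E_*$ was found in \cite{St}, and the simulations of Bellomo et al.\ \cite{BPTW} indicate that singularities emerge spontaneously.

The rigorous blow-up results known to us concern the simplification $\kappa=0$. Tao and Winkler \cite{TW} treated constant $D$ in dimensions two and three. For $D(u)=(1+u)^{m-1}$, Wang and Wang \cite{WW} obtained blow-up for $m<1$ in these dimensions, and boundedness for large $m$. Bai, Li and Liu \cite{BLL} recently identified $m=4/3$ as the critical exponent in dimension three and extended blow-up to higher dimensions. Blow-up for $\kappa=1$ is singled out in \cite{WW} as a major difficulty, because no Lyapunov functional is available. Moreover, in all these blow-up results a fixed amount of cells is packed into a small ball at the initial time. They do not tell whether an infection that starts small and nearly uniform ever reaches such a state.

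The purpose of this paper is to answer that question for the fully parabolic model when the healthy cells diffuse slowly. We consider
\begin{equation}\label{1.2}
\begin{cases}
u_t=d\Delta u-\chi\nabla\cdot(u\nabla v)-u-uw+\varphi,&x\in\Omega,\ t>0,\\
v_t=\Delta v-v+uw,&x\in\Omega,\ t>0,\\
w_t=\Delta w-w+v,&x\in\Omega,\ t>0,\\
\partial_\nu u=\partial_\nu v=\partial_\nu w=0,&x\in\partial\Omega,\ t>0,\\
(u,v,w)(\cdot,0)=\bu_0=(u_0,v_0,w_0),&x\in\Omega .
\end{cases}
\end{equation}
Here $d,\chi>0$, $\Omega=B_R(0)\subset\R^n$ with $n\in\{2,3\}$ and arbitrary $R>0$, and
\[
\varphi(x)=\Rz+\ep g(x)
\]
with a radial function $g\in C^\infty(\bar\Omega)$ and a small parameter $\ep$. The healthy steady state is
\[
E_\ep=\big(\Rz+\ep(1-d\Delta)^{-1}g,\ 0,\ 0\big),
\]
where $\Delta$ carries Neumann conditions. Let $X$ be the space of radial triples in $C^0(\bar\Omega)\times W^{1,4}(\Omega)\times C^0(\bar\Omega)$. We call $\bu_0\in X$ an \emph{infection} if it is nonnegative and $v_0+w_0\not\equiv0$.

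We first record the local theory.

\begin{lemma}\label{l1.1}
For $\bu_0\in X$, problem \eqref{1.2} has a unique maximal solution $S_\ep(\cdot)\bu_0\in C^0([0,\Tm);X)$, and it is smooth in $\bar\Omega\times(0,\Tm)$. If $\bu_0\ge0$ and $\varphi>0$, then $u>0$ and $v,w\ge0$ for $t>0$. If $\Tm<\infty$, then
\[
\limsup_{t\to\Tm}\|u(\cdot,t)\|_{L^\infty(\Omega)}=\infty .
\]
For $t>0$ and $k\in\mathbb N$, the set of pairs $(\bu_0,\ep)$ with $\Tm>t$ is open, and $(\bu_0,\ep)\mapsto S_\ep(t)\bu_0$ is smooth from this set into $C^k(\bar\Omega)^3$. A bound in $X$ on a time interval of length one implies a bound in $C^k(\bar\Omega)^3$ at its end.
\end{lemma}

\begin{proof}
This is standard. Since $4>n$, the heat semigroup estimates of \cite[Lemma 1.3]{W10} give integrable singularities in the variation-of-constants formula. The nonlinearities are quadratic, so the contraction principle and the implicit function theorem apply, as in \cite[Chapter 3]{He}. A bound for $u$ gives bounds for $v$ and $w$ on bounded time intervals, because they solve a linear system. The remaining claims follow from parabolic regularity and the maximum principle.
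\end{proof}

Let $0=\mu_0<\mu_1<\cdots$ be the radial Neumann eigenvalues of $-\Delta$. The eigenfunctions are $\phi_j(x)=\psi(\sqrt{\mu_j}\,|x|)$, where $\psi=J_0$ is the Bessel function if $n=2$, and $\psi(r)=r^{-1}\sin r$ if $n=3$. For $\ep=0$, the linearization at $E_*$ acts on the $j$-th mode by the matrix $A(\mu_j)$, where
\[
A(\mu)=\begin{pmatrix}-d\mu-\Rz&\chi\mu&-1\\ b&-\mu-1&1\\0&1&-\mu-1\end{pmatrix}.
\]
Let $\lambda$ be the largest real part of the eigenvalues of all $A(\mu_j)$. Let $\cI_d$ be the set of indices at which it is attained, that is, the set of fastest modes. Finally, put
\[
\chi_*:=\frac{\Rz}{\Rz-1}.
\]
For $\chi>\chi_*$ and small $d$, we will see in Lemma \ref{l2.1} that $\lambda>0$ and that $\cI_d$ is finite. Apart from countably many $d$, it has only one element.

Our first result says that blow-up is then unavoidable in a slightly heterogeneous tissue.

\begin{theorem}\label{t1.1}
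Let $n\in\{2,3\}$, $\Rz>1$ and $\chi>\chi_*$. There is $d_0=d_0(n,R,\Rz,\chi)>0$ with the following property. Let $0<d<d_0$, and suppose that
\begin{equation}\label{1.3}
\int_\Omega g\phi_j\,\rd x\ne0\quad\text{for exactly one }j\in\cI_d .
\end{equation}
Then for every sufficiently small $\ep\ne0$ there is $\delta>0$ such that the solution of \eqref{1.2} blows up in finite time for \emph{every} infection $\bu_0$ with $\|\bu_0-E_\ep\|_X<\delta$.
\end{theorem}

When $\cI_d$ has one element, \eqref{1.3} only excludes a hyperplane of functions $g$. The theorem covers, for instance, a healthy tissue at rest to which an arbitrarily small radial dose of virus is added.

For a constant supply, homogeneous solutions are global, so not all small infections can blow up. However, each homogeneous infected state is destroyed by a generic perturbation.

\begin{theorem}\label{t1.2}
Let $n\in\{2,3\}$, $\varphi\equiv\Rz>1$, $\chi>\chi_*$ and $0<d<d_0$. For any constant state $\bar\bu_0\in(0,\infty)^3$ there are vectors $\mathbf l_j\in\R^3\setminus\{0\}$, $j\in\cI_d$, with the following property. If $\bh\in X$ satisfies
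\[
\mathbf l_j\cdot\int_\Omega\bh\,\phi_j\,\rd x\ne0\quad\text{for exactly one }j\in\cI_d,
\]
then the solution with $\bu_0=\bar\bu_0+\ep\bh$ blows up for every sufficiently small $\ep\ne0$, and
\[
\Tm=\frac1\lambda\ln\frac1{|\ep|}+O(1)\qquad\text{as }\ep\to0 .
\]
In particular, for every $k$, each $C^k$-neighborhood of $E_*$ or of the healthy state $E_0$ contains infections that blow up in finite time.
\end{theorem}

The number $\chi_*$ cannot be lowered, however small $d$ is.

\begin{theorem}\label{t1.3}
Let $n\in\{2,3\}$, $\Rz>1$, $0<\chi\le\chi_*$ and $d>0$. For all sufficiently small $|\ep|$, including $\ep=0$, there are a positive steady state $E_*^\ep$ and $\delta>0$ such that for every infection with $\|\bu_0-E_\ep\|_X<\delta$ the solution of \eqref{1.2} is global and bounded, and converges to $E_*^\ep$ in $X$.
\end{theorem}

Thus, for constant supply, arbitrarily small infections can blow up for some $d>0$ if and only if $\chi>\chi_*$. By Lemma \ref{l2.1}, $\chi_*$ is also the limit of the Turing threshold as $d\to0$. Radial symmetry and the smallness of $d$ are essential in our proofs of Theorems \ref{t1.1} and \ref{t1.2}. We leave the case $d=1$ and nonradial perturbations open.

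For comparison, we recall what is known for Keller-Segel systems. In the fully parabolic system with $n\ge3$, Winkler \cite{W13} found blow-up near constant states, but in a weak topology that admits concentrated data; see also \cite{log} for blow-up with a logistic source. For parabolic-elliptic systems without reaction terms, blow-up near homogeneous states was studied in \cite{W19,YW}, and generic singularity formation in \cite{CS}. Guo and Hwang \cite{GH} showed that the fastest modes govern a chemotactic instability while its amplitude is small. Here the instability is followed up to the singularity, in a fully parabolic system with reactions.

The mechanism is as follows. The fastest mode has wavelength $\ell\simeq d^{1/4}$. On this scale both $d\Delta u$ and $v_t$ are formally negligible, and the rescaled excess mass $p$ of healthy cells in a ball of rescaled volume $s$ obeys
\begin{equation}\label{1.4}
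p_t=\lambda_0p+\chi b\,pp_s,\qquad\lambda_0:=\chi b-\Rz .
\end{equation}
Note that $\lambda_0>0$ exactly when $\chi>\chi_*$. For either sign of the fastest mode, \eqref{1.4} carries mass into the origin in finite time. The main task is to show that $v_t$ stays negligible in the moment identity for as long as the true solution exists, with no upper bound on $u$. In dimension two we use a cancellation in the equation for a combination of $v_r$ and the mass function. In dimension three we use an energy weighted by $1/w$, and show that either the neglected terms are small or blow-up occurs anyway.

Several tools are borrowed. The mass function goes back to J\"ager and Luckhaus \cite{JL}, and moments of its deviation from homogeneity appear in \cite{YW}. Small cell diffusion was used in \cite{W14} to produce large densities. Lemma \ref{l4.1} is a version, uniform in $d$, of the bootstrap argument of \cite{GS,GH}. Bounding an energy by a sublinear power of its dissipation is the method of \cite{W13}, and controlling $v_t$ in a moment identity by the dissipation is an idea of Cie\'slak and Lauren\c cot \cite{CL}.

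Section 2 contains the linear analysis and describes how small infections leave the healthy state. Section 3 gives a blow-up criterion for states close to $E_*$. Theorems \ref{t1.1} and \ref{t1.2} are proved in Section 4, and Theorem \ref{t1.3} in Section 5. We write $\|\cdot\|_p$ for the norm of $L^p$, and $c,C$ for positive constants that may change from line to line.

\section{Preliminaries}

We begin with the eigenvalues of $A(\mu)$.

\begin{lemma}\label{l2.1}
{\rm(i)} Let $d,\mu\ge0$. If $z$ is an eigenvalue of $A(\mu)$ with ${\rm Re}\,z\ge0$, then $\chi\mu>1$, $z$ is real and simple, and
\begin{equation}\label{2.1}
z+d\mu+\frac{\chi bz}{z+\mu}<\lambda_0 .
\end{equation}
In particular, there is no such eigenvalue if $\chi\le\chi_*$.

{\rm(ii)} Let $\chi>\chi_*$. For small $d>0$ the set $\cI_d$ is finite and nonempty, and
\begin{equation}\label{2.2}
\lambda_0-C\sqrt d\le\lambda<\lambda_0,\qquad c\le d\mu_j^2\le C\quad(j\in\cI_d),
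\end{equation}
with constants independent of $d$. Except for countably many such $d$, the set $\cI_d$ has one element.
\end{lemma}

\begin{proof}
A direct computation gives $\det(z-A(\mu))=(z+\mu)(z+\mu+2)\Psi(z)$, where
\[
\Psi(z)=z+d\mu+\Rz-\frac b2\Big(\frac{\chi\mu-1}{z+\mu}+\frac{\chi\mu+1}{z+\mu+2}\Big).
\]
At $z=\mu=0$ the determinant equals $b\ne0$. In all other cases with $\chi\mu\le1$ and ${\rm Re}\,z\ge0$ we have ${\rm Re}\,\Psi\ge\Rz-b/2>0$.

If $\chi\mu>1$, then $\Psi$ increases from $-\infty$ to $\infty$ on each of the three real intervals determined by its poles. So $A(\mu)$ has three simple real eigenvalues. Only the largest one, $z(\mu,d)\in(-\mu,\infty)$, can be nonnegative. For $z>-\mu$ we have
\begin{equation}\label{2.3}
\frac{\chi bz}{z+\mu}<\Psi(z)-(z+d\mu-\lambda_0)<\frac{\chi b(z+2)}{z+\mu+2}.
\end{equation}
The left inequality proves (i).

Since $R\sqrt{\mu_j}\sim j\pi$, for small $d$ some $\mu_j$ lies in $[d^{-1/2},2d^{-1/2}]$. For this $\mu_j$, the right inequality in \eqref{2.3} gives $\Psi(\lambda_0-C\sqrt d)<0$. Hence $\lambda\ge\lambda_0-C\sqrt d$. Now \eqref{2.1} shows that only finitely many modes are unstable, and that $d\mu_j+\mu_j^{-1}\le C\sqrt d$ for $j\in\cI_d$. This proves \eqref{2.2}.

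Finally, $z(\mu,d)$ is real analytic in $d>0$ and tends to $-\mu$ as $d\to\infty$. So for $i\neq j$ the equation $z(\mu_i,d)=z(\mu_j,d)$ has at most countably many solutions $d$.
\end{proof}

For $j\in\cI_d$, the eigenfunction belonging to $\lambda$ is
\begin{equation}\label{2.4}
\Phi_j=\Big(1,\ \frac{b\theta}{\theta^2-1},\ \frac b{\theta^2-1}\Big)\phi_j,\qquad\theta=\lambda+\mu_j+1 .
\end{equation}
By Lemma \ref{l1.1}, the derivative of $S_0(1)$ at a constant steady state is a compact operator on $X$. It acts on each mode by the exponential of the corresponding matrix, and these matrices determine its nonzero eigenvalues and their generalized eigenspaces. We denote by $L$ the derivative at $E_*$.

The next lemma bounds the linear growth uniformly in $d$.

\begin{lemma}\label{l2.2}
Let $\chi>\chi_*$. There are $\mu_*,c>0$ and inner products $\langle\cdot,\cdot\rangle_i$ on $\R^3$, all independent of $d$, such that
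\begin{equation}\label{2.5}
|\ba|_i^2=a_1^2+\frac\chi b\mu_ia_2^2+\mu_ia_3^2\qquad\text{if }\mu_i>\mu_*,
\end{equation}
and such that for all small $d$, all $i\ge0$ and all $\ba\in\R^3$,
\[
\langle A(\mu_i)\ba,\ba\rangle_i\le\frac54\lambda_0|\ba|_i^2-c(1+\mu_i)^2(a_2^2+a_3^2).
\]
\end{lemma}

\begin{proof}
With \eqref{2.5} and $\mu=\mu_i$, the left side is at most
\[
-\Rz a_1^2+2\chi\mu a_1a_2-\frac\chi b\mu^2a_2^2-\mu^2a_3^2-a_1a_3+\Big(\frac\chi b+1\Big)\mu a_2a_3 .
\]
By Young's inequality,
\[
2\chi\mu a_1a_2\le\Big(\chi b+\frac{\lambda_0}8\Big)a_1^2+\frac{\chi^2\mu^2}{\chi b+\lambda_0/8}a_2^2 .
\]
So the first four terms are bounded by $\frac98\lambda_0a_1^2-c\mu^2(a_2^2+a_3^2)$. The last two can be absorbed when $\mu>\mu_*$, with $\mu_*$ large.

Finitely many $\mu_i\le\mu_*$ remain. For these and $d=0$, all eigenvalues of $A(\mu_i)$ have real part below $\lambda_0$ by Lemma \ref{l2.1}(i). Hence there is an inner product with $\langle A(\mu_i)\ba,\ba\rangle_i\le\lambda_0|\ba|_i^2$ at $d=0$. It has the required property if $d$ and $c$ are small.
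\end{proof}

We now show that all small infections leave the healthy state along one orbit.

\begin{lemma}\label{l2.3}
Let $d,\chi>0$. For small $|\ep|$ there are solutions $\bu^\ep(t)$, $t\le0$, of the equations in \eqref{1.2} with the following properties.

{\rm(i)} The map $\ep\mapsto(\bu^\ep(k))_{k=0,-1,\dots}$ is $C^1$ into the space of bounded sequences in $X$.

{\rm(ii)} The solution $\bu^0$ is spatially homogeneous and extends to all $t\in\R$. It satisfies $u\ge1$ and $v,w\ge0$, and tends to $E_0$ as $t\to-\infty$ and to $E_*$ as $t\to\infty$.

{\rm(iii)} For each neighborhood $\mathcal O\subset X$ of $\bu^\ep(0)$ there is $\delta>0$ such that the solution starting from any infection with $\|\bu_0-E_\ep\|_X<\delta$ enters $\mathcal O$.
\end{lemma}

\begin{proof}
{\it Step 1: Constructing the orbit.} Put $\sigma=\sqrt{\Rz}-1$ and $\mathcal V(\bu)=\int_\Omega(v+\sqrt{\Rz}\,w)\rd x$. Along solutions,
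\begin{equation}\label{2.6}
\mathcal V'=\sigma\mathcal V+\int_\Omega(u-\Rz)w\,\rd x .
\end{equation}
The eigenvalues of the linearization at $E_0$ are $-1-d\mu_j$ and $-1-\mu_j\pm\sqrt{\Rz}$. The largest is $\sigma$. It is simple, and $\mathcal V$ is its left eigenvector. Fix $\gamma\in(0,\sigma)$ above all the other eigenvalues.

Let $\mathcal Y$ be the space of sequences $(\bz_k)_{k\le0}$ in $X$ with finite norm $\sup_k{\rm e}^{-\gamma k}\|\bz_k\|_X$. Consider the equations
\begin{equation}\label{2.7}
\bz_k-\big[S_\ep(1)(E_\ep+\bz_{k-1})-E_\ep\big]=0\quad(k\le0),\qquad\mathcal V(\bz_0)=\iota .
\end{equation}
The bracket is smooth and vanishes for $\bz_{k-1}=0$. So the left sides define a $C^1$ map of $((\bz_k),\ep)$, near zero, into $\mathcal Y\times\R$. Its derivative with respect to $(\bz_k)$ at zero is an isomorphism: one solves for the component along the leading eigenvector backward from $k=0$, and for the complementary component forward from $k=-\infty$. Hence for small $|\ep|+|\iota|$, system \eqref{2.7} has a unique solution in a fixed small ball of $\mathcal Y$, and it is $C^1$ in $\ep$. We fix a small $\iota>0$ and let $\bu^\ep$ be the solution through the points $E_\ep+\bz_k$. This gives (i).

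{\it Step 2: Following small infections.} Take infections $\bu_{0,i}\to E_\ep$, with solutions $\bu_i$. As long as $\|u_i-\Rz\|_\infty\le\sigma-\gamma$, identity \eqref{2.6} gives $\gamma\mathcal V\le\mathcal V'\le2\sigma\mathcal V$.

The nonnegative pair $(v_i,w_i)$ solves a linear system with bounded coefficients. So its norm in $W^{1,4}\times C^0$ is at most $C\|\bu_{0,i}-E_\ep\|_X$ for $t\le1$. For $t\ge1$ it is at most $C\mathcal V(\bu_i(t-1))$, by smoothing. The variation-of-constants formula with ${\rm e}^{t(d\Delta-1)}$ then gives
\[
\|\bu_i(t)-E_\ep\|_X\le C\mathcal V(\bu_i(t))+C\|\bu_{0,i}-E_\ep\|_X,
\]
with $C$ independent of $\iota$, $\ep$ and $i$.

If $\iota$ and $|\ep|$ are small and $i$ is large, the bound on $u_i$ therefore persists up to the time $t_i<\infty$ at which $\mathcal V=\iota$. Moreover $t_i\to\infty$. By Lemma \ref{l1.1}, every subsequence of $\bu_i(t_i+\cdot)$ has a further subsequence that converges to a solution $\bu$ on $(-\infty,0]$ with
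\[
\|\bu(t)-E_\ep\|_X\le C\iota{\rm e}^{\gamma t},\qquad\mathcal V(\bu(0))=\iota .
\]
For small $\iota$, uniqueness in \eqref{2.7} yields $\bu=\bu^\ep$. Hence $\bu_i(t_i)\to\bu^\ep(0)$, which proves (iii).

Taking $\ep=0$ and constant $\bu_{0,i}$, we see that $\bu^0$ is homogeneous and nonnegative. It converges to $E_*$ by \cite{Ko}. Since $(u+v)'=\Rz-(u+v)$ and $\bu^0$ is bounded, we have $u+v\equiv\Rz$. The square $[0,b]^2$ is invariant for the resulting system for $(v,w)$, and so $u\ge1$.
\end{proof}

\section{Finite time blow-up near the endemic state}

In this section and in Subsection 4.1, we assume $\chi>\chi_*$ and take $d$ small. The constants depend only on $n,R,\Rz$ and $\chi$. We fix $j\in\cI_d$ and put
\[
\ell=\mu_j^{-1/2},\qquad\Lambda=\ln\frac1\ell,\qquad T=\sqrt\Lambda .
\]
Then $d\le C\ell^4$ by \eqref{2.2}, and ${\rm e}^{CT}=\ell^{-o(1)}$ as $d\to0$ for every fixed $C$. We write $\hat v=v-b$, $\hat w=w-b$, $r=|x|$ and
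\[
P(r)=\int_0^r\rho^{n-1}(u-1)\rd\rho,\qquad Z(r)=-r^{n-1}v_r .
\]
With $\cL f=f_{rr}-\frac{n-1}rf_r$, the first equation of \eqref{1.2} gives
\begin{equation}\label{3.1}
P_t=d\cL P+\chi uZ+H,\qquad H=-\Rz P+\int_0^r\rho^{n-1}(\varphi-\Rz-u\hat w)\rd\rho .
\end{equation}
At $r=R$ we have $\cL P=r^{n-1}u_r=0$ and $Z=0$, and hence $P_t=H$. The rescaled mass function is
\[
p(s)=\ell^{-n}P(r),\qquad s=\frac{r^n}{n\ell^n}.
\]
It satisfies $p(0)=0$, $p_s=u-1$ and $p\ge-s$.

We need two moments of $p$, one for each sign of the fastest mode. If $u-1=\phi_j$, then $p=\Theta'$, where for $s=y^n/n$
\[
\Theta(s)=-\int_0^y\rho^{2n-2}\psi'(\rho)\rd\rho=
\begin{cases}y^2J_2(y),&n=2,\\-y^3\sin y+O(y^2),&n=3.\end{cases}
\]
So we can fix $s_0$ such that $\Theta$ takes both signs in $(0,s_0)$. Choose $\zeta_\pm\in C^\infty([0,s_0])$, positive on $[0,s_0)$ and equal to $(s_0-s)^2$ near $s_0$, with $\pm\int_0^{s_0}\zeta_\pm\Theta\,\rd s>0$. Define
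\[
\xi_\pm(s)=\int_s^{s_0}\zeta_\pm(s')\rd s',\qquad\cM_\pm=\int_0^{s_0}\xi_\pm\,p\,\rd s .
\]
Then
\begin{equation}\label{3.2}
\xi_\pm+|\zeta_\pm'|\le C\sqrt{\zeta_\pm},\qquad\pm\int_0^{s_0}\xi_\pm\Theta'\rd s>0 .
\end{equation}

Let $\mathcal B$ be the interior, in the space of radial triples in $C^3(\bar\Omega)^3$, of the set of positive triples with
\begin{gather}
\|u-1\|_\infty\le1,\qquad\sup_{0<r\le R}\frac{|P|+|Z|}{r^{(n-1)/2}}+\|\hat v\|_{H^1}+\|\hat w\|_{H^3}\le\ell^{(n+1)/2},\label{3.3}\\
\max\{\cM_+,\cM_-\}\ge\Lambda^{-2}.\label{3.4}
\end{gather}

\begin{proposition}\label{p3.1}
Let $d$ be small and $\|\varphi-\Rz\|_\infty\le d$. If a solution of \eqref{1.2} belongs to $\mathcal B$ at a time $t_1>0$, then $\Tm\le t_1+T+1$.
\end{proposition}

We argue by contradiction. After a shift of time, we assume for the rest of this section that the solution is smooth on $\bar\Omega\times[0,T+1]$ and satisfies \eqref{3.3} and \eqref{3.4} at $t=0$. The key point is that the second equation then behaves like an elliptic one on the scale $\ell$.

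\begin{lemma}\label{l3.1}
For small $d$ there is a function $\omega\ge0$ with $\int_0^T\omega^2\rd t\le\ell^{1/2}$ such that
\[
\|\hat w(\cdot,t)\|_\infty\le\ell,\qquad|\ell^{-n}Z-bp|\le\ell|p|+\omega(t)\qquad\text{for }0\le s\le s_0,\ 0<t\le T .
\]
\end{lemma}

\subsection{Proof of Lemma \ref{l3.1} for $n=2$}

{\it Step 1: Cancelling the derivatives of $u$.} From \eqref{1.2} and \eqref{3.1},
\begin{align*}
(\partial_t-\cL+1)Z&=-w\cL P-ruw_r,\\
(\partial_t-\cL+1)(wP)&=-(1-d)w\cL P+w(\chi uZ+H)-2w_rP_r+P\Big(v+\frac{2w_r}r\Big).
\end{align*}
Hence the function $Q=Z-\frac{wP}{1-d}$ solves $(\partial_t-\cL+1)Q=G$, where
\[
G=-ruw_r-\frac1{1-d}\Big[\chi uwZ+wH-2r(u-1)w_r+Pv+\frac{2Pw_r}r\Big].
\]
Define the nondecreasing function
\[
N(t)=\ell^{3/2}+\sup_{[0,t]}\big(\|P\|_\infty+\|Z\|_\infty+\|\hat v\|_4+\|\hat w\|_{W^{1,\infty}}\big).
\]
By \eqref{3.3}, $N(0)\le C\ell^{3/2}$. As long as $N\le1$, we have $|H|\le CN$ and $\int_0^a(u+v)r\,\rd r\le C(a^2+N)$. Therefore
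\begin{equation}\label{3.5}
\int_0^a|G|\,r\,\rd r\le CN(a^2+N)\qquad\text{for }0<a\le R .
\end{equation}

{\it Step 2: Estimating $Q$.} We have $\cL(r^2f)=r^2(f_{rr}+\frac3rf_r)$. Thus the smooth radial function $Q/r^2$ solves a damped heat equation in a ball of $\R^4$. We bound the Dirichlet heat kernel by the Gaussian and treat the boundary values by the maximum principle. This gives
\begin{equation}\label{3.6}
|Q(r,t)|\le\|Q(\cdot,0)\|_\infty\big(1-{\rm e}^{-\frac{r^2}{4t}}\big)+\frac{r^2}{R^2}\sup_{[0,t]}|Q(R,\cdot)|+\int_0^t\!\!\int_0^RK_{t-\tau}(r,\rho)|G(\rho,\tau)|\rd\rho\,\rd\tau,
\end{equation}
where
\[
K_t(r,\rho)=\frac r{2t}{\rm e}^{-\frac{r^2+\rho^2}{4t}}I_1\Big(\frac{r\rho}{2t}\Big).
\]
The modified Bessel function obeys $I_1(z)\le C{\rm e}^z\min\{z,z^{-1/2}\}$. Hence
\[
K_t\le C\frac{\rho r^2}{t^2}{\rm e}^{-\frac{(r-\rho)^2}{4t}},\qquad K_t\le\frac C{\sqrt t}\min\Big\{1,\frac\rho r\Big\};
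\]
for the second bound, treat $\rho\ge r/2$ and $\rho\le r/2$ separately. It follows that
\[
\int_0^\infty\sup_{\rho>0}\frac{K_t}\rho\,\rd t\le C,\qquad\int_0^\infty\sup_{\rho\ge a}\frac{K_t}\rho\,\rd t\le C\frac{r^2}{a^2}\quad\text{if }r\le\frac a2 .
\]
Split the double integral in \eqref{3.6} at $\rho=a$ and use \eqref{3.5}. For all $r$, it is at most
\begin{equation}\label{3.7}
CN(a^2+N)+\frac Ca\int_0^t(t-\tau)^{-1/2}N(\tau)\rd\tau .
\end{equation}
For $r\le a/2$, it is also at most
\begin{equation}\label{3.8}
CN\Big(a^2+N+\frac{r^2}{a^2}\Big).
\end{equation}

{\it Step 3: Estimating $N$.} At an interior extremum of $P$ we have $u=1$, and at $r=R$ we have $P_t=H$. So \eqref{3.1} yields
\[
\|P(\cdot,t)\|_\infty\le C\ell^{3/2}+C\int_0^tN\,\rd\tau .
\]
Next, $|v(r)-v(R)|\le\|Z\|_\infty\ln(R/r)$ and $|\frac{\rd}{\rd t}\int_\Omega\hat v\,\rd x|\le CN$. Therefore
\[
\|\hat v(\cdot,t)\|_4\le C\|Z(\cdot,t)\|_\infty+C\ell^{3/2}+C\int_0^tN\,\rd\tau .
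\]
The third equation and the heat semigroup estimates give
\[
\|\hat w(\cdot,t)\|_{W^{1,\infty}}\le C\ell^{3/2}+C\int_0^t(t-\tau)^{-3/4}N\,\rd\tau .
\]
Finally, $|Z|\le|Q|+C|P|$ and $|Q(R,\cdot)|\le C|P(R,\cdot)|$. Combining these bounds with \eqref{3.6} and \eqref{3.7}, we get
\[
N\le C\ell^{3/2}+CN(a^2+N)+\frac Ca\int_0^t\big(1+(t-\tau)^{-3/4}\big)N\,\rd\tau .
\]
Fix a small constant $a$. While $N\le a^2$, the second term can be absorbed, and Gronwall's inequality gives $N\le C\ell^{3/2}{\rm e}^{Ct}$. By continuity, $N(T)\le\ell^{4/3}$ for small $d$.

{\it Step 4: The estimate near the origin.} For $r\le\sqrt{2s_0}\,\ell$, use \eqref{3.6} and \eqref{3.8} with $a=\ell^{1/2}$. This gives
\[
\ell^{-2}|Q(r,t)|\le\omega(t):=C\ell^{-2/3}\Big(\min\Big\{1,\frac{\ell^2}t\Big\}+\ell\Big).
\]
Here $\int_0^T\omega^2\rd t\le CT\ell^{2/3}\le\ell^{1/2}$. Since $|\hat w|+|\frac w{1-d}-b|\le C\ell^{4/3}\le\ell$, the lemma follows.\qed

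\subsection{Proof of Lemma \ref{l3.1} for $n=3$}

Put
\[
a=\ell^{4/5},\qquad\varpi(r)=(r^3+a^3)^{1/3},\qquad\vartheta=\frac d\chi\ln u-\hat v,
\]
and define
\[
N=\ell^2+\max_{[0,R]}\frac{|P|}\varpi+\|\hat v\|_2+\|\hat w\|_{H^2},\qquad
D=\int_\Omega u|\nabla\vartheta|^2\rd x+\|v_t\|_2^2+\|w_t\|_{H^2}^2 .
\]
The function $N$ is Lipschitz, and $N(0)\le C\ell^2$ by \eqref{3.3}. We work on the largest interval $[0,t_*]\subset[0,T+1]$ on which $N\le a^2$. There $\|\hat w\|_\infty\le Ca^2\le\ell$, and so $b/2\le w\le2b$. The second equation of \eqref{1.2} gives
\begin{equation}\label{3.9}
Z=\int_0^r\rho^2(uw-v-v_t)\rd\rho=bP+\int_0^r\rho^2(u\hat w-\hat v-v_t)\rd\rho .
\end{equation}

{\it Step 1: Estimating $N'$.} By \eqref{3.1}, \eqref{3.9} and the Cauchy-Schwarz inequality, $|H|+|Z|\le C(N+\sqrt D)\varpi$. Note that $\varpi'=r^2\varpi^{-2}$ and $\cL\varpi\le0$. At an interior point where $|P|/\varpi$ has a positive maximum, we therefore have
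\[
P\,\cL P\le0,\qquad|u-1|=\frac{|P_r|}{r^2}\le\frac N{a^2}\le1 .
\]
At $r=R$ we have $P_t=H$. So by \eqref{3.1}, the time derivative of $\max|P|/\varpi$ is at most $C(N+\sqrt D)$. The derivatives of the two norms in $N$ are at most $\sqrt D$. Hence
\begin{equation}\label{3.10}
N'\le C(N+\sqrt D)\quad\text{a.e.}
\end{equation}

{\it Step 2: Estimating the concentration at the origin.} We claim that
\begin{equation}\label{3.11}
\Pi^2:=\int_0^R\frac{P^2}{r^2}\rd r\le C\big(N^2+\ell^{8/3}D^{1/3}\big).
\end{equation}
Let $M=P+r^3/3$, so that $\rd M=r^2u\,\rd r$ and $M(2a)\le Ca^3$. By \eqref{3.9},
\[
Z\ge\frac b2M-Cr^3-Cr^{3/2}(N+\sqrt D).
\]
For $\varrho\in(0,a]$, take a smooth nonincreasing cutoff $\beta$ with $\beta=1$ on $[0,\varrho]$ and $\beta=0$ on $[2\varrho,R]$. Multiply the identity $uZ/r^2=u\vartheta_r-\frac d\chi u_r$ by $r^3\beta$ and integrate. We obtain
\[
\int_0^R\beta\frac Zr\,\rd M\le\int_0^R\beta r\vartheta_r\,\rd M+\frac{3d}\chi M(2a)\le C\varrho a^{3/2}\sqrt D+C\ell^4 .
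\]
Now insert the lower bound for $Z$, and use $a^5=\ell^4$ and $N\le a^2$. This gives
\[
\int_0^\varrho\frac{M^2}{r^2}\rd r\le2\int_0^\varrho\frac Mr\,\rd M\le C\ell^4+C\sqrt{\varrho/a}\;\ell^2\sqrt D .
\]
The same bound then holds for $\int_0^\varrho P^2r^{-2}\rd r$. On the other hand,
\[
\int_\varrho^R\frac{P^2}{r^2}\rd r\le CN^2\Big(1+\frac{a^2}\varrho\Big)\le CN^2+C\ell^4\frac a\varrho .
\]
The choice $\varrho/a=\min\{1,(\ell^4/D)^{1/3}\}$ proves \eqref{3.11}.

Since $N\ge\ell^2$, it follows that $\Pi^2\le CN(N+\sqrt D)$. For radial $f$, an integration by parts gives
\begin{equation}\label{3.12}
\Big|\int_\Omega(u-1)f\,\rd x\Big|\le C(N+\Pi)\|f\|_{H^1}.
\end{equation}
Test the equation $-\Delta\hat v+\hat v=w(u-1)+\hat w-v_t$ by $\hat v$. Using \eqref{3.12} and $\|w\hat v\|_{H^1}\le C\|w\|_{H^2}\|\hat v\|_{H^1}$, we get $\|\hat v\|_{H^1}^2\le CN(N+\sqrt D)$. The third equation gives
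\[
\|\hat w\|_{H^3}\le C\|w_t-\hat v\|_{H^1},\qquad\|w_t\|_{H^1}^2\le C\|w_t\|_2\|w_t\|_{H^2}\le CN\sqrt D .
\]
Altogether,
\begin{equation}\label{3.13}
\Pi^2+\|\hat v\|_{H^1}^2+\|\hat w\|_{H^3}^2\le CN(N+\sqrt D).
\end{equation}

{\it Step 3: A weighted energy.} Let
\[
\mathcal F_0=\frac d\chi\int_\Omega(u\ln u-u+1)\rd x-\int_\Omega(u-1)\hat v\,\rd x+\frac12\int_\Omega\frac{|\nabla v|^2}w\rd x .
\]
With $f=\varphi-u-uw$, we have $u_t=\chi\nabla\cdot(u\nabla\vartheta)+f$ and $\Delta v+w(u-1)=v_t+\hat v-\hat w$. Therefore
\begin{align*}
\mathcal F_0'+\chi\int_\Omega u|\nabla\vartheta|^2\rd x+\int_\Omega\frac{v_t^2}w\rd x
={}&\int_\Omega\Big(\frac d\chi f\ln u-f\hat v-\frac{v_t(\hat v-\hat w)}w\Big)\rd x\\
&+\int_\Omega\frac{2v_t\nabla v\cdot\nabla w-w_t|\nabla v|^2}{2w^2}\rd x .
\end{align*}
Here $f\ln u\le C$ pointwise, and $-f=(1+w)(u-1)+\hat w-(\varphi-\Rz)$. So by \eqref{3.12} and \eqref{3.13}, the first integral on the right is at most $CN(N+\sqrt D)$. By \eqref{3.13} and the embedding $H^2\subset L^\infty$, the second is at most $CN(N+\sqrt D)\sqrt D$. Moreover,
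\[
\frac{\rd}{\rd t}\|w_t\|_{H^1}^2+\|(1-\Delta)w_t\|_2^2\le\|v_t\|_2^2 .
\]
Put $\mathcal F=\mathcal F_0+\frac1{4b}\|w_t\|_{H^1}^2$. As $N\le a^2$ is small, we conclude that
\begin{equation}\label{3.14}
\mathcal F'\le-cD+CN^2 .
\end{equation}
From \eqref{3.12}, Young's inequality, \eqref{3.11} and \eqref{3.3} we also have
\begin{equation}\label{3.15}
\mathcal F\ge-C\big(N^2+\ell^{8/3}D^{1/3}\big),\qquad\mathcal F(0)\le C\ell^4 .
\end{equation}

{\it Step 4: Bounding the dissipation.} Set $\bar N=\ell^{-2}N$, $\bar D=\ell^{-4}D$ and $\mathcal G=\ell^{-4}\mathcal F+C_1\bar N^2$. By \eqref{3.15}, we can fix $C_1$ so that
\begin{equation}\label{3.16}
\mathcal G\ge\bar N^2-C\bar D^{1/3}.
\end{equation}
Using \eqref{3.10}, \eqref{3.14}, \eqref{3.16} and Young's inequality, we find
\[
\mathcal G'\le-c\bar D+C\bar N^2\le-c_1\bar D+C_2\mathcal G+C .
\]
Let $\Gamma(t)=c_1\int_0^t\bar D\,\rd\tau$. Gronwall's inequality gives $\mathcal G+\Gamma\le B:=C{\rm e}^{C_2(T+1)}$. By \eqref{3.16}, $\Gamma\le B+C\bar D^{1/3}$. Hence
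\begin{equation}\label{3.17}
\Gamma'=c_1\bar D\ge c\,\Gamma^3\qquad\text{whenever }\Gamma\ge2B .
\end{equation}
At such times $\sqrt{\bar D}\le C\Gamma'\Gamma^{-3/2}$. At the earlier times we use the Cauchy-Schwarz inequality. Thus
\[
\int_0^{t_*}\sqrt{\bar D}\,\rd t\le C\sqrt{B(T+1)}+C\int_{2B}^\infty z^{-3/2}\rd z\le\ell^{-o(1)} .
\]
Now \eqref{3.10} gives $N\le\ell^{2-o(1)}<a^2$ on $[0,t_*]$, and so $t_*=T+1$.

If $\Gamma(T)\ge2B$, then by \eqref{3.17} the function $\Gamma$ would become infinite before the time $T+CB^{-2}<T+1$. This is impossible for a smooth solution. Hence $\int_0^TD\,\rd t\le\ell^{4-o(1)}$. By \eqref{3.9}, the lemma holds with
\[
\omega=C\ell+C\ell^{-3/2}(N+\sqrt D),
\]
for which $\int_0^T\omega^2\rd t\le\ell^{1-o(1)}$.\qed

\subsection{Blow-up of the moment}

\noindent{\bf Proof of Proposition \ref{p3.1}.}
Choose the sign for which \eqref{3.4} holds at $t=0$, and drop it from the notation. Put
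\[
q=p+s\ge0,\qquad e=\ell^{-n}Z-bp,\qquad Y=\int_0^{s_0}\zeta p^2\rd s .
\]
Since $q_s=u$, equation \eqref{3.1} becomes
\[
p_t=d\ell^{-2}(ns)^{2-\frac2n}p_{ss}+\lambda_0p+\chi b\,pp_s+\chi q_se+f_1 .
\]
By Lemma \ref{l3.1}, we have $|f_1|\le ds+\ell q$ and $|e|\le\ell q+\ell s_0+\omega$ for $s\le s_0$ and $t\le T$.

We multiply by $\xi$ and integrate over $(0,s_0)$. There are no boundary terms below, because $p(0,t)=0$, $p_s$ is bounded, and $\xi(s_0)=\xi'(s_0)=0$. First,
\[
\int_0^{s_0}\xi pp_s\,\rd s=\frac12Y .
\]
Next, $q_s\ge0$ gives
\[
\int_0^{s_0}\xi q_s|e|\,\rd s\le\int_0^{s_0}\zeta\Big(\frac\ell2q^2+(\ell s_0+\omega)q\Big)\rd s\le C\ell(1+Y)+C\omega(1+\sqrt Y).
\]
By \eqref{3.2}, $\int_0^{s_0}\xi|f_1|\rd s\le C\ell(1+\sqrt Y)$. In the diffusion term we use \eqref{3.2}, $p\ge-s$ and the convexity of $s^{2-2/n}$:
\[
\int_0^{s_0}\xi s^{2-\frac2n}p_{ss}\,\rd s=\int_0^{s_0}\big(\xi s^{2-\frac2n}\big)_{ss}\,p\,\rd s\ge-C(1+\sqrt Y).
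\]
Also $d\ell^{-2}\le C\ell^2$, and $\cM^2\le CY$ by \eqref{3.2}. For small $d$ we arrive at
\[
\cM'\ge\lambda_0\cM+c\cM^2-C_3(\ell+\omega+\omega^2)\qquad\text{on }(0,T).
\]

Let $\widetilde\cM(t)=\cM(t)-C_3\int_t^T(\ell+\omega+\omega^2)\rd\tau$. The subtracted term lies in $[0,\ell^{1/5}]$. Thus $\widetilde\cM(0)\ge\frac12\Lambda^{-2}$, and
\[
\widetilde\cM'\ge\lambda_0\widetilde\cM+c\widetilde\cM^2
\]
as long as $\widetilde\cM\ge0$. So $\widetilde\cM$ becomes infinite before the time $C\ln\Lambda$, which is smaller than $T=\sqrt\Lambda$. This contradiction proves the proposition.\qed

\section{Spontaneous blow-up in the case of $\chi>\chi_*$}

\subsection{Growth of the fastest mode}

We show that the fastest mode, with either sign, leads into $\mathcal B$.

\begin{lemma}\label{l4.1}
Let $d$ be small, $j\in\cI_d$ and $\ep=0$. For every $K>0$ there is $\eta_0=\eta_0(d,K)>0$ such that if $0<|\eta|\le\eta_0$ and
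\[
\|\bu_0-E_*-\eta\Phi_j\|_X\le K\eta^2,
\]
then the solution of \eqref{1.2} belongs to $\mathcal B$ at some positive time.
\end{lemma}

\begin{proof}
Apply $S_0(1)$, replace $\eta$ by ${\rm e}^\lambda\eta$ and enlarge $K$. By Lemma \ref{l1.1}, we may then assume that the solution is smooth up to $t=0$ and that the hypothesis holds in the norm of $C^3(\bar\Omega)^3$.

{\it Step 1: Choosing the norms.} In Steps 1 and 2, derivatives and norms refer to the variable $y=x/\ell\in B_{R/\ell}(0)$. Sobolev and elliptic estimates hold on these balls with uniform constants, by localization to balls of radius one. Put $\alpha(t)=\eta{\rm e}^{\lambda t}$ and write
\[
(u,v,w)=(1+U,\ b+\ell^2V,\ b+\ell^2W),\qquad
(U,V,W)=\alpha\,(1,k_1,k_2)\,\psi(|y|)+(\tilde U,\tilde V,\tilde W).
\]
The first summand corresponds to $\alpha\Phi_j$. By \eqref{2.4}, $|k_1|\le C$ and $|k_2|\le C\ell^2$.

Expand in orthonormal radial Neumann eigenfunctions, whose eigenvalues are $\tau_i=\ell^2\mu_i$. The coefficients $\ba_i=(\tilde U_i,\ell^2\tilde V_i,\ell^2\tilde W_i)$ satisfy $\ba_i'=A(\mu_i)\ba_i+F_i$, where the $F_i$ are the coefficients of
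\[
F=(F^1,F^2,0)=\big(-\chi\nabla\cdot(U\nabla V)-\ell^2UW,\ \ell^2UW,\ 0\big).
\]
The last two equations of \eqref{1.2} give $\partial_\nu\Delta V=\partial_\nu\Delta W=0$. Radial symmetry then gives $\partial_\nu F=0$, and hence $\partial_\nu\Delta U=0$. This justifies the use of Parseval's identity below.

With $\beta_i=(\ell^2+\tau_i)^{-1}+\tau_i^2$, define
\[
\cN^2=\sum_i\beta_i|\ba_i|_i^2,\qquad\cD^2=\sum_i\beta_i(\ell^2+\tau_i)^2(\tilde V_i^2+\tilde W_i^2).
\]
By Lemma \ref{l2.2}, $|\ba_i|_i^2$ is comparable to $\tilde U_i^2+\ell^2(\ell^2+\tau_i)(\tilde V_i^2+\tilde W_i^2)$. Therefore
\begin{equation}\label{4.1}
\|\tilde U\|_{H^2}+\ell\|\tilde W\|_{H^2}\le C\cN,\qquad\ell\|(\tilde V,\tilde W)\|_2+\|\nabla(\tilde V,\tilde W)\|_{H^3}\le C\cD .
\end{equation}

{\it Step 2: Estimating the remainder.} Lemma \ref{l2.2} gives
\[
\frac12(\cN^2)'\le\frac54\lambda_0\cN^2-c\cD^2+\sum_i\beta_i\langle F_i,\ba_i\rangle_i .
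\]
Since $U\nabla V\cdot\nu=0$ on the boundary,
\[
\sum_i\frac{|F_i|_i|\ba_i|_i}{\ell^2+\tau_i}\le C\big(\|U\nabla V\|_2+\ell\|UW\|_2\big)\cN .
\]
In the sum with the weights $\tau_i^2$ we may use the bilinear form \eqref{2.5} for all $i$. Indeed, the error comes from the modes with $\mu_i\le\mu_*$ and is covered by the last bound. That sum then equals
\[
\int\Delta F^1\Delta\tilde U\,\rd y-\frac\chi b\ell^2\int\Delta(UW)\Delta^2\tilde V\,\rd y .
\]
The function $\psi(|y|)$ and its derivatives are $O((1+|y|)^{-(n-1)/2})$. So a product of two of them has $L^2$-norm at most $C\sqrt\Lambda$. From \eqref{4.1} and $n\le3$ we obtain
\begin{align*}
\ell\|UW\|_{H^2}&\le C\big(\sqrt\Lambda\,\alpha^2+|\alpha|\cN+\cN^2\big),\\
\|\alpha\psi\nabla V\|_{H^3}&\le C\big(\sqrt\Lambda\,\alpha^2+|\alpha|\cD\big),\\
\cN\|\tilde U\nabla V\|_2+\Big|\int\Delta\nabla\cdot(\tilde U\nabla V)\,\Delta\tilde U\,\rd y\Big|&\le C(|\alpha|+\cD)\cN^2 .
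\end{align*}
In the last line, the term with three derivatives on $\tilde U$ was integrated by parts:
\[
\int(\nabla V\cdot\nabla\Delta\tilde U)\Delta\tilde U\,\rd y=-\frac12\int\Delta V\,|\Delta\tilde U|^2\rd y .
\]
Collecting these estimates,
\[
\frac12(\cN^2)'\le\frac54\lambda_0\cN^2-c\cD^2+C(\cN+\cD)\big(\sqrt\Lambda\,\alpha^2+(|\alpha|+\cN)\cN\big).
\]
By \eqref{2.2}, $\lambda$ is close to $\lambda_0$. So there is $c_2>0$ such that
\[
(\cN^2)'+c\cD^2\le3\lambda\cN^2+C\Lambda\alpha^4\qquad\text{as long as }|\alpha|+\cN\le c_2 .
\]

We have $\cN(0)\le C(d)K\eta^2$, and thus $\cN^2(0)\le|\eta|^3$ if $\eta_0$ is small. Integration gives $\cN^2\le|\alpha|^3+C\Lambda\alpha^4$. Take also $\eta_0<\Lambda^{-1}$, and define $t_0>0$ by $|\alpha(t_0)|=\Lambda^{-1}$. For small $d$, the condition $|\alpha|+\cN\le c_2$ then persists up to the time $t_0+2$. In particular $u$ stays bounded, so the solution exists up to that time, and
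\begin{equation}\label{4.2}
\sup_{[t_0,t_0+2]}\cN^2+\int_{t_0}^{t_0+2}\cD^2\rd t\le C\Lambda^{-3}.
\end{equation}

{\it Step 3: Verifying \eqref{3.3} and \eqref{3.4}.} Regard $\tilde v=\ell^2\tilde V$ and $\tilde w=\ell^2\tilde W$ as functions of $x$. By \eqref{4.1}, $\|(\tilde v,\tilde w)\|_{H^1(\Omega)}\le C\ell^{1+n/2}\cD$. Since $\tilde w_t=\Delta\tilde w-\tilde w+\tilde v$, parabolic regularity and \eqref{4.2} give
\[
\int_{t_0+1}^{t_0+2}\|\tilde w\|_{H^3(\Omega)}^2\rd t\le C\ell^{n+2}\Lambda^{-3}.
\]
So there is $t_1\in[t_0+1,t_0+2]$ at which
\[
\cN+\cD+\ell^{-1-n/2}\|\tilde w\|_{H^3(\Omega)}\le C\Lambda^{-3/2},\qquad\Lambda^{-1}\le|\alpha|\le C\Lambda^{-1}.
\]
We work at this time. Clearly $\|u-1\|_\infty\le C\Lambda^{-1}$. As $\|\nabla^k\phi_j\|_{L^2(\Omega)}\le C\ell^{(n-1)/2-k}$ for $k\le3$, we also get
\[
\|\hat v\|_{H^1(\Omega)}+\|\hat w\|_{H^3(\Omega)}\le C\Lambda^{-1}\ell^{(n+1)/2}.
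\]

Next, for $0<\varrho\le R/\ell$ we claim that
\[
\Big|\int_{|y|<\varrho}\tilde U\,\rd y\Big|+\varrho^{n-1}|\nabla\tilde V(\varrho)|\le C(\cN+\cD)\varrho^{(n-1)/2}.
\]
For $\varrho\le1$ this follows from $H^2\subset L^\infty$. For $\varrho\ge1$, the second term is bounded by the one-dimensional Sobolev inequality on an annulus of width one. For the first term, let $f=\min\{1,(\varrho+1-|y|)_+\}$. The definition of $\cN$ gives
\[
\Big|\int\tilde Uf\,\rd y\Big|\le C\cN\big(\ell\|f\|_2+\|\nabla f\|_2\big)\le C\cN\varrho^{(n-1)/2}.
\]
The part of this integral over $\varrho<|y|<\varrho+1$ obeys the same bound by the Cauchy-Schwarz inequality. This proves the claim.

The contribution of $\alpha\Phi_j$ to the same two quantities is at most $C|\alpha|\varrho^{n-1}|\psi'(\varrho)|\le C|\alpha|\varrho^{(n-1)/2}$. In the original variables,
\[
|P|+|Z|\le C\Lambda^{-1}\ell^{(n+1)/2}r^{(n-1)/2}.
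\]
Finally, with $\pm$ the sign of $\eta$, \eqref{3.2} gives $\cM_\pm\ge c|\alpha|-C\cN\ge c\Lambda^{-1}$.

For small $d$, both \eqref{3.3} and \eqref{3.4} thus hold with a factor $2$ to spare. The solution is positive, so it belongs to $\mathcal B$ at the time $t_1$.
\end{proof}

\subsection{From a small infection to the fastest mode}

Fix $d_0$ so that Lemma \ref{l2.1}(ii), Proposition \ref{p3.1} and Lemma \ref{l4.1} hold for $d<d_0$, and so that $\mu_j>\max\{2/\chi,\sqrt{\Rz}\}$ for $j\in\cI_d$. From now on $d<d_0$ is fixed, and constants may depend on it and on the given data.

Let $\bar\bu=(\bar u,\bar v,\bar w)$ be a nonnegative homogeneous solution for $\ep=0$ that converges to $E_*$. The convergence is exponential by Lemma \ref{l2.1}(i). Let $g_j=\int_\Omega g\phi_j\,\rd x/\|\phi_j\|_2^2$. Differentiating \eqref{1.2} with respect to $\ep$ along $\bar\bu$, we find for the $j$-th mode
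\begin{equation}\label{4.3}
\begin{cases}
h_1'=-(d\mu_j+1+\bar w)h_1+\bar u(\chi\mu_jh_2-h_3)+g_j,\\
h_2'=\bar wh_1-(\mu_j+1)h_2+\bar uh_3,\\
h_3'=h_2-(\mu_j+1)h_3 .
\end{cases}
\end{equation}

\begin{lemma}\label{l4.2}
Let $\bu_0^\ep=\bar\bu(0)+\ep\bh+o(\ep)$ in $X$. For $j\in\cI_d$, solve \eqref{4.3} with the $j$-th Fourier coefficient of $\bh$ as initial value. Then the limit
\[
a_j=\lim_{k\to\infty}{\rm e}^{-\lambda k}h_1(k)
\]
exists. Suppose that $a_j\ne0$ for exactly one $j\in\cI_d$, and let $\mathcal B$ be the set associated with this $j$. Then for all small $\ep\ne0$, the solution $S_\ep(t)\bu_0^\ep$ belongs to $\mathcal B$ at a time $t=\lambda^{-1}\ln(1/|\ep|)+O(1)$.
\end{lemma}

\begin{proof}
By Lemma \ref{l2.1}, ${\rm e}^\lambda$ is a semisimple eigenvalue of the compact operator $L$, and all other eigenvalues have smaller modulus. So ${\rm e}^{-\lambda k}L^k$ converges to a projection onto the span of the $\Phi_j$, $j\in\cI_d$.

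Let $L_k$ and $\mathbf g_k$ be the derivatives of $S_\ep(1)\bu$ with respect to $\bu$ and $\ep$ at $(\bar\bu(k),0)$. Then $\|L_k-L\|\le C{\rm e}^{-ck}$ and $\|\mathbf g_k\|_X\le C$. The discrete Gronwall inequality gives
\begin{equation}\label{4.4}
\|L_{k-1}\cdots L_i\|\le C{\rm e}^{\lambda(k-i)}\qquad(0\le i<k).
\end{equation}
Define $\bh_0=\bh$ and $\bh_{k+1}=L_k\bh_k+\mathbf g_k$. The modes of $\bh_k$ are the values at $t=k$ of solutions of \eqref{4.3}. By \eqref{4.4}, $\|\bh_k\|_X\le C{\rm e}^{\lambda k}$. Hence ${\rm e}^{-\lambda k}\|\bh_{k+1}-L\bh_k\|_X$ is summable, and therefore
\[
{\rm e}^{-\lambda k}\bh_k\to\sum_{j\in\cI_d}a_j\Phi_j\qquad\text{in }X .
\]

The differences $\bz_k=S_\ep(k)\bu_0^\ep-\bar\bu(k)$ satisfy
\[
\bz_{k+1}=L_k\bz_k+\ep\mathbf g_k+O(\|\bz_k\|_X^2+\ep^2)
\]
while they are small. By \eqref{4.4} and induction, the solution exists and
\[
\|\bz_k-\ep\bh_k\|_X\le o(\ep){\rm e}^{\lambda k}+C\ep^2{\rm e}^{2\lambda k}\qquad\text{as long as }|\ep|{\rm e}^{\lambda k}\le c .
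\]

Let $j$ be the index with $a_j\ne0$, and let $\eta_1>0$ be small. Let $k=k(\ep)$ be the largest integer for which $\eta_\ep:=a_j\ep{\rm e}^{\lambda k}$ satisfies $|\eta_\ep|\le\eta_1$. Then $|\eta_\ep|\ge{\rm e}^{-\lambda}\eta_1$, and
\[
\|S_\ep(k)\bu_0^\ep-E_*-\eta_\ep\Phi_j\|_X\le K\eta_\ep^2+o(1)\qquad\text{as }\ep\to0,
\]
with $K$ independent of $\eta_1$. Fix $\eta_1\le\eta_0(d,K)$.

By Lemma \ref{l1.1}, every sequence $\ep\to0$ has a subsequence along which $S_\ep(k)\bu_0^\ep$ and $\eta_\ep$ converge. The limit satisfies the hypothesis of Lemma \ref{l4.1}, so its solution lies in $\mathcal B$ at some time $t_1>0$. Since $\mathcal B$ is open, $S_\ep(k+t_1)\bu_0^\ep\in\mathcal B$ for all small $\ep$ in the subsequence. The sequence was arbitrary and $k(\ep)=\lambda^{-1}\ln(1/|\ep|)+O(1)$, so the lemma follows.
\end{proof}

It remains to check that the fastest mode is really excited.

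\begin{lemma}\label{l4.3}
Let $j\in\cI_d$ and $g_j\ge0$, and suppose that $\bar u\ge\frac12$ for $t\ge t_0$. Then the cone
\[
\mathcal C=\{h_1\ge0,\ \chi\mu_jh_2\ge h_3\ge0\}
\]
is invariant under \eqref{4.3} for $t\ge t_0$. Every solution that lies in $\mathcal C\setminus\{0\}$ at $t_0$ has $a_j>0$.
\end{lemma}

\begin{proof}
Put $\theta=\chi\mu_j>2$ and $z=\theta h_2-h_3$. Then
\begin{align*}
h_1'&=-(d\mu_j+1+\bar w)h_1+\bar uz+g_j,\\
z'&=\theta\bar wh_1-(\mu_j+1+\theta^{-1})z+(\theta\bar u-\theta^{-1})h_3,\\
h_3'&=\theta^{-1}z-(\mu_j+1-\theta^{-1})h_3 .
\end{align*}
The off-diagonal coefficients are nonnegative, which gives the invariance. The matrix converges exponentially to an irreducible matrix similar to $A(\mu_j)$. By the Perron-Frobenius theorem, this limit has a positive left eigenvector $\mathbf l$ for the eigenvalue $\lambda$. The positive function $f=\mathbf l\cdot(h_1,z,h_3)$ then satisfies $f'\ge(\lambda-C{\rm e}^{-ct})f$. So ${\rm e}^{-\lambda t}f$ stays away from zero. Since ${\rm e}^{-\lambda k}(h_1,h_2,h_3)(k)\phi_j\to a_j\Phi_j$ and $h_1\ge0$, we get $a_j>0$.
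\end{proof}

\noindent{\bf Proof of Theorem \ref{t1.1}.}
Let $\bu^\ep$ be given by Lemma \ref{l2.3}. We apply Lemma \ref{l4.2} with $\bar\bu=\bu^0$ and $\bu_0^\ep=\bu^\ep(0)$.

Let $j\in\cI_d$. By Lemma \ref{l2.3}(i), the $j$-th mode of $\partial_\ep\bu^\ep|_{\ep=0}$ is a solution of \eqref{4.3} that is bounded for $t\le0$. As $t\to-\infty$, the matrix of \eqref{4.3} converges to a matrix with the eigenvalues $-1-d\mu_j$ and $-1-\mu_j\pm\sqrt{\Rz}$, which are negative. So the bounded solution is unique. Its value at $t=0$ is
\[
g_j\int_{-\infty}^0\mathcal U(0,\tau)(1,0,0)^{\rm T}\rd\tau,
\]
where $\mathcal U$ is the evolution operator of the homogeneous system.

Since $\bar u\ge1$ on $\R$, Lemma \ref{l4.3} shows that this integral lies in $\mathcal C\setminus\{0\}$. By the same lemma and linearity, $a_j$ is a positive multiple of $g_j$. Thus \eqref{1.3} says that exactly one $a_j$ is nonzero.

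By Lemma \ref{l4.2}, for small $\ep\ne0$ the solution starting from $\bu^\ep(0)$ enters the open set $\mathcal B$. By Lemma \ref{l1.1}, so does every solution starting in some neighborhood $\mathcal O$ of $\bu^\ep(0)$. By Lemma \ref{l2.3}(iii), all infections sufficiently close to $E_\ep$ pass through $\mathcal O$. If also $|\ep|\,\|g\|_\infty\le d$, they blow up by Proposition \ref{p3.1}.\qed

\medskip
\noindent{\bf Proof of Theorem \ref{t1.2}.}
Take $g=0$ and let $\bar\bu$ be the homogeneous solution starting from $\bar\bu_0$. It converges to $E_*$ by \cite{Ko}. By linearity, $a_j=\mathbf l_j\cdot\int_\Omega\bh\,\phi_j\,\rd x$ for some $\mathbf l_j\in\R^3$. Lemma \ref{l4.3}, applied with a large $t_0$, provides a solution of \eqref{4.3} with $a_j\ne0$. This solution extends back to $t=0$, and so $\mathbf l_j\ne0$. Lemma \ref{l4.2} and Proposition \ref{p3.1} now give the blow-up and the formula for $\Tm$.

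For the last statement, take $\bh=\mathbf l_j\phi_j$ for one $j\in\cI_d$, and let $\bar\bu_0$ be $E_*$ or a positive constant state close to $E_0$.\qed

\section{Global boundedness in the case of $\chi\le\chi_*$}

\noindent{\bf Proof of Theorem \ref{t1.3}.}
By Lemma \ref{l2.1}(i), all eigenvalues of the compact operator $L$ lie in the open unit disc. Hence $\|L\|<1$ for an equivalent norm on $X$. By Lemma \ref{l1.1}, there is a closed ball $\mathcal K$ around $E_*$, consisting of positive triples, which $S_\ep(1)$ maps into itself as a contraction for all small $|\ep|$.

The fixed point $E_*^\ep$ tends to $E_*$ as $\ep\to0$. For small $t$, the point $S_\ep(t)E_*^\ep$ is also a fixed point in $\mathcal K$. So $E_*^\ep$ is a steady state. Every solution that enters $\mathcal K$ is global and bounded, and converges to $E_*^\ep$.

By Lemma \ref{l2.3}(ii), $S_0(k)\bu^0(0)$ lies in the interior of $\mathcal K$ for some $k$. For small $|\ep|$, the map $S_\ep(k)$ therefore sends a neighborhood $\mathcal O$ of $\bu^\ep(0)$ into $\mathcal K$. By Lemma \ref{l2.3}(iii), all infections sufficiently close to $E_\ep$ pass through $\mathcal O$.\qed

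\end{document}
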